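\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Spanning closed trails in highly connected digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A spanning closed trail is the relaxation of a Hamilton cycle in which vertices may be repeated but edges may not. Bang-Jensen and Thomass\'e conjectured that a digraph has one whenever its edge-connectivity is at least its independence number. This would be a directed, edge version of the Chv\'atal--Erd\H{o}s theorem. We prove the conjecture up to a factor of three. The main tool is a topological strengthening of the Gallai--Milgram theorem, which allows us to apply Hall's theorem while forbidding cycles. As an application, we prove a conjecture of Bang-Jensen, Havet and Yeo on semicomplete digraphs up to an additive constant.
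\end{abstract}

\section{Introduction}\label{sec:intro}

All digraphs in this paper are finite and have no loops; parallel edges are allowed. Sufficient conditions for Hamiltonicity fall broadly into two families. The first, beginning with Dirac's theorem, asks for large degrees. The second begins with the theorem of Chv\'atal and Erd\H{o}s~\cite{CE}, that a graph on at least three vertices is Hamiltonian if its connectivity is at least its independence number. Conditions of the second kind make no reference to the number of vertices, and they are much less well understood for digraphs (see~\cite{KO}).

In both families it is usually easy to cover the vertices by disjoint cycles, using Hall's theorem. The difficulty is to make such a cover connected. Lo and Patel~\cite{LP} did this for robustly expanding digraphs by first reserving a connecting structure and then using rotations to find a $1$-factor with few cycles. Their argument needs sets to expand by a polynomial number of vertices, and they asked how much less is enough. Here we study the step from Hall's condition to connectedness at the opposite extreme, where cuts may have bounded size. We do so for the following standard relaxation of Hamiltonicity.

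\begin{definition}
A \emph{trail} in a digraph $D$ is a directed walk that repeats no edge. We call $D$ \emph{supereulerian} if it has a closed trail that visits every vertex. An \emph{Eulerian factor} of $D$ is a collection of vertex-disjoint closed trails, each with at least one edge, that together visit every vertex.
\end{definition}

We write $\lambda(D)$ for the (strong) edge-connectivity of $D$, and $\alpha(D)$ for the largest size of a set of vertices that spans no edge. The analogue of the Hall step is the following result of Bang-Jensen and Maddaloni.

\begin{theorem}[\cite{BM}]
Every digraph $D$ with $\lambda(D)\ge\alpha(D)$ has an Eulerian factor.
\end{theorem}

Bang-Jensen and Thomass\'e conjectured that one closed trail is always enough.

\begin{conjecture}[see \cite{BM}]\label{conj}
Every digraph $D$ with $\lambda(D)\ge\alpha(D)$ is supereulerian.
\end{conjecture}

This would be best possible. Take an independent set $S$ of size $k$ and two complete digraphs $A$ and $B$ on $\lambda+1$ vertices each. Add all edges from $A$ to $S\cup B$, all edges from $S$ to $B$, and a matching of $\lambda$ edges from $B$ to $A$. The resulting digraph $D_{k,\lambda}$ has independence number $k$ and edge-connectivity $\lambda$, and every spanning closed walk passes from $B$ to $A$ at least $k$ times.

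For $\alpha(D)=1$ the conjecture follows from Camion's theorem~\cite{Cam}. It was verified in~\cite{BM} for semicomplete multipartite digraphs and for quasi-transitive digraphs, and its undirected analogue was proved there too. More is known, for Hamilton cycles as well as for trails, when $\alpha(D)$ is replaced by the largest size of a set spanning no $2$-cycle~\cite{Jac,AS,LN,LZ}. That parameter can be arbitrarily large when $\alpha(D)=1$. We are not aware of any earlier result showing that some function of $\alpha(D)$ suffices in Conjecture~\ref{conj}, even for $\alpha(D)=2$.

Our main result determines the threshold up to a factor of three.

\begin{theorem}\label{th:main}
Every digraph $D$ with $\lambda(D)\ge 3\alpha(D)$ is supereulerian.
\end{theorem}

The same proof gives spanning systems of trails with prescribed ends.

\begin{theorem}\label{th:link}
Let $\ell\ge1$ and let $D$ be a digraph with $\lambda(D)\ge 3\alpha(D)+\ell$. For any vertices $x_1,y_1,\dots,x_\ell,y_\ell$, there are edge-disjoint trails $T_1,\dots,T_\ell$ that together visit every vertex, where $T_i$ goes from $x_i$ to $y_i$.
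\end{theorem}

Edge-connectivity $\ell$ is needed here even if the trails are not required to be spanning, and it is then sufficient by a theorem of Shiloach~\cite{Shi}.

To see the difficulty in Theorem~\ref{th:main}, recall that by the Gallai--Milgram theorem~\cite{GM} the vertices can be covered by at most $\alpha(D)$ disjoint paths. Shiloach's theorem joins these up cyclically, giving a spanning closed walk that uses each edge at most twice. But the covering paths may use every edge of some cut, and then the joining paths cannot avoid them. If instead we reserve edges for the joining paths, the independence number of what remains goes up. So the cover and the edges that close it up have to be chosen together. We discuss the tool that does this after two applications.

\subsection{Closed trails avoiding prescribed edges}

A digraph is \emph{semicomplete} if its independence number is $1$. Let $f(m)$ be the least integer such that every $f(m)$-edge-connected semicomplete digraph remains supereulerian after any $m$ edges are deleted. Bang-Jensen, Havet and Yeo~\cite{BHY} proved a quadratic upper bound on $f(m)$ and conjectured that $f(m)=m+1$. Bang-Jensen, D\'epr\'es and Yeo~\cite{BDY} showed that $f(m)\le\lceil(6m+1)/5\rceil$. Theorem~\ref{th:main} gives the conjecture up to an additive constant.

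\begin{corollary}\label{co:avoid}
For every $m$ we have $f(m)\le m+12$.
\end{corollary}

\subsection{Closed walks with small congestion}

When the edge-connectivity is too small to force a spanning closed trail, one can ask how often an edge has to be used.

\begin{corollary}\label{co:walk}
Every strongly connected digraph $D$ on at least two vertices has a spanning closed walk that uses each edge at most $\lceil 3\alpha(D)/\lambda(D)\rceil$ times.
\end{corollary}

The digraphs $D_{k,\lambda}$ show that this is sharp up to the factor $3$ for all values of the two parameters.

\subsection{Complexes of directed forests}

The acyclic sets of edges of a digraph $D$ in which no two edges have the same tail form a simplicial complex. Up to reversing all edges, this is the complex of directed trees studied by Kozlov~\cite{Koz} and Engstr\"om~\cite{Eng}. We prove the following in a slightly more general form as Theorem~\ref{th:forest}.

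\begin{theorem}\label{th:top}
For every $n$-vertex digraph $D$, this complex has no reduced homology over $\mathbb F_2$ in dimensions less than $n-\alpha(D)-1$.
\end{theorem}

Together with the topological Hall theorem of Aharoni and Haxell~\cite{AH} and Meshulam~\cite{Mes}, this implies the Gallai--Milgram theorem. Its advantage is that it can be combined with further constraints of Hall type, such as those saying that a set of edges lies in a union of edge-disjoint cycles.

\subsection{Outline}

Sections~\ref{sec:notation} and~\ref{sec:prelim} contain notation and the known results that we need. Theorem~\ref{th:top} is proved in Section~\ref{sec:forest}. In Section~\ref{sec:factor} we use it to find edge-disjoint closed trails that connect every vertex to a prescribed set. In Section~\ref{sec:trail} we take this set to be the vertex set of a trail chosen in advance, and deduce the remaining results stated above. The plan of reserving a connecting structure and then finding a factor with few components follows~\cite{LP}, although both steps are carried out differently. We close with some remarks in Section~\ref{sec:conc}.

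\section{Notation}\label{sec:notation}

Let $D=(V,E)$ be a digraph. An edge directed from $u$ to $v$ has \emph{tail} $u$ and \emph{head} $v$. Paths and cycles are directed. A cycle may have length two, and a path or trail may consist of a single vertex. For $X\subseteq V$, we write $D[X]$ for the subdigraph induced by $X$, and $d^-_D(X)$ for the number of edges with head in $X$ and tail outside $X$. A digraph on at least two vertices is \emph{$k$-edge-connected} if $d_D^-(X)\ge k$ whenever $\emptyset\ne X\subsetneq V$. The digraph with no vertices has independence number $0$.

A set $C\subseteq E$ is \emph{balanced} if every vertex is the head of as many edges of $C$ as it is the tail of. By Euler's theorem, the edges of each component of a balanced set form a closed trail. We write $D-C$ for $(V,E\setminus C)$, and we abbreviate $T\setminus\{t\}$ to $T-t$.

A \emph{complex} is a non-empty finite family $\K$ of finite sets, called \emph{faces}, that is closed under taking subsets. Its \emph{points} are the elements of its faces. The \emph{join} $\K*\K'$ of two complexes with no common point has as its faces the unions of a face of $\K$ and a face of $\K'$.

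It is convenient to grade faces by size rather than by dimension. A \emph{$j$-chain} is a formal sum, with coefficients in $\mathbb F_2$, of faces with exactly $j$ points. We write $\mathbf 1$ for the $0$-chain consisting of the empty face. The linear map $\partial$ is given on faces by $\partial F=\sum_{p\in F}(F-p)$, so that $\partial\partial=0$. A chain $z$ is \emph{closed} if $\partial z=0$, and is a \emph{boundary} if $z=\partial y$ for some chain $y$. Let $\eta(\K)$ be the least $j\ge 0$ for which some closed $j$-chain of $\K$ is not a boundary, with $\eta(\K)=\infty$ if there is no such $j$. Thus $\eta(\K)\ge m$ means that $\K$ has no reduced homology over $\mathbb F_2$ in dimensions less than $m-1$.

\section{Preliminaries}\label{sec:prelim}

We use one result on edge-connectivity without proof. It is due to Mader.

\begin{theorem}[\cite{Mad}]\label{th:mader}
Let $k\ge1$ and let $x,y$ be vertices of a $k$-edge-connected digraph $D$. Then there is a path $P$ from $x$ to $y$ such that $D-E(P)$ is $(k-1)$-edge-connected.
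\end{theorem}

The next lemma is a result of Chv\'atal and Lov\'asz~\cite{CL}. A set $Q$ with the stated properties is called a \emph{quasi-kernel}.

\begin{lemma}\label{le:kernel}
Every digraph $D$ has an independent set $Q$ such that from every vertex there is a path of length at most two to $Q$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. Delete a vertex $v$ together with its inneighbours, and let $Q'$ be a quasi-kernel of what remains. If $v$ has an outneighbour in $Q'$, take $Q=Q'$. Otherwise take $Q=Q'\cup\{v\}$.
\end{proof}

We need three standard facts about $\eta$.

\begin{proposition}\label{pr:eta}
Let $\K$ and $\K'$ be complexes with no common point.
\begin{enumerate}
\item If $\K$ has a point, then $\eta(\K)\ge1$.
\item If $\K$ consists of all subsets of a non-empty set, then $\eta(\K)=\infty$.
\item $\eta(\K*\K')\ge\eta(\K)+\eta(\K')$.
\end{enumerate}
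\end{proposition}

\begin{proof}
For (i), note that $\partial\{p\}=\mathbf 1$. In (ii) the complex is a cone. For (iii), the chain complex of the join is the tensor product of the two chain complexes, so the K\"unneth formula applies.
\end{proof}

Finally we state the topological Hall theorem~\cite{AH,Mes}. We include the short proof of the form that we use. If the points of $\K$ are coloured and $I$ is a set of colours, then $\K[I]$ denotes the complex of faces all of whose points have colours in $I$.

\begin{lemma}\label{le:hall}
Let the points of a complex $\K$ be coloured with elements of a finite set $\Omega$. If $\eta(\K[I])\ge|I|$ for every $I\subseteq\Omega$, then some face of $\K$ has exactly one point of each colour.
\end{lemma}

\begin{proof}
Set $c(\emptyset)=\mathbf 1$. By induction on $|I|$, we choose for each non-empty $I\subseteq\Omega$ an $|I|$-chain $c(I)$ of $\K[I]$ with
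\[
\partial c(I)=\sum_{i\in I}c(I-i).
\]
The right-hand side is closed: this is trivial if $|I|=1$, and otherwise each term $c(I-i-i')$ occurs twice in its boundary. It is an $(|I|-1)$-chain of $\K[I]$, so $c(I)$ exists.

Let $\chi$ be the linear map that sends a face to its set of colours if these colours are distinct, and to $0$ otherwise. Then $\chi\partial=\partial\chi$. We claim that $\chi c(I)=I$ for every $I$. This is clear if $I$ is empty. Otherwise $\chi c(I)$ is either $0$ or $I$, and by induction its boundary is $\sum_{i\in I}(I-i)\ne0$. This proves the claim, and taking $I=\Omega$ gives the required face.
\end{proof}

\section{The complex of forests}\label{sec:forest}

In this section we prove a version of Theorem~\ref{th:top} in which only some of the vertices may be tails. Vertices that have an edge leaving this set do not count towards the independence number.

\begin{definition}
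Let $G$ be a digraph and $L\subseteq V(G)$. The faces of the complex $\F(G,L)$ are the sets of edges of $G$ that contain no cycle and whose tails are distinct vertices of $L$. A vertex of $L$ is \emph{trapped in $L$} if it has no outneighbour outside $L$. We write $a(G,L)$ for the largest size of an independent set of vertices trapped in $L$.
\end{definition}

\begin{theorem}\label{th:forest}
For every digraph $G$ and every $L\subseteq V(G)$,
\[
\eta(\F(G,L))\ge|L|-a(G,L).
\]
\end{theorem}

Taking $L=V(G)$ gives Theorem~\ref{th:top}. The idea of the proof is as follows. Call the vertices of $L$ that are not tails of edges of a face $F$ the \emph{roots} of $F$. If $F$ has more than $a(G,L)$ roots, then some root has an edge to another root or to the outside of $L$. This edge can be added to $F$, and also to every other face with the same roots. By induction, such extensions can be chosen coherently. It follows that a closed chain is determined, up to a boundary, by the sets of tails of its faces, and these are easy to control.

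\begin{proof}[Proof of Theorem~\ref{th:forest}]
Write $\F=\F(G,L)$ and $a=a(G,L)$. We use induction on $|L|$, the case $L=\emptyset$ being trivial.

Suppose first that there is a set $B$ with $\emptyset\ne B\subsetneq L$ such that no edge of $G$ leaves $B$. Then no cycle meets both $B$ and $L\setminus B$, so
\[
\F=\F(G,B)*\F(G,L\setminus B).
\]
Every vertex of $B$ is trapped in $L$. A vertex trapped in $L\setminus B$ is also trapped in $L$, and it is joined to $B$ by no edge in either direction. Hence $a(G,B)+a(G,L\setminus B)\le a$, and the result follows by induction and Proposition~\ref{pr:eta}(iii). So we may assume that
\begin{equation}\label{eq:leave}
\text{every non-empty proper subset of $L$ is left by some edge of $G$.}
\end{equation}

For a face $F$, let $\pi F$ be the set of tails of its edges, and let $\rho(F)=L\setminus\pi F$ be its set of roots. Extend $\pi$ linearly to a map from the chains of $\F$ to the chains of the complex of all subsets of $L$. As the tails in a face are distinct, $\pi\partial=\partial\pi$.

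Fix $j$ with $0\le j<|L|-a$, and let $z$ be a closed $j$-chain of $\F$. We must show that $z$ is a boundary.

\medskip\noindent
\textbf{Step 1: we may assume that $\pi z=0$.}
We claim that every $T\subseteq L$ of size $j+1$ is of the form $\pi F$ for some face $F$. It is enough to show that each vertex of $T$ has a path to $V(G)\setminus T$, since we can then choose for each such vertex the first edge of a shortest such path. No edge leaves the set of vertices of $T$ that have no such path. So if $T\ne L$, this set is empty by~\eqref{eq:leave}. If $T=L$, then $a=0$, and every vertex of $L$ has an outneighbour outside $L$. This proves the claim.

The chain $\pi z$ is closed, so by Proposition~\ref{pr:eta}(ii) it equals $\partial y$ for some $(j+1)$-chain $y$. By the claim, $y=\pi y'$ for some chain $y'$ of $\F$. Replacing $z$ by $z+\partial y'$, we may assume that $\pi z=0$. If $j=0$ this means that $z=0$, so assume from now on that $j\ge1$.

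\medskip\noindent
\textbf{Step 2: choosing extensions coherently.}
For $R\subsetneq L$, let $G_R$ be obtained from $G$ by deleting all edges from $R$ to $L\setminus R$, and let $\F_R=\F(G_R,R)$. Note that $\F_{R'}\subseteq\F_R$ whenever $R'\subseteq R$. Every vertex trapped in $R$ in the digraph $G_R$ is trapped in $L$ in the digraph $G$, and $G_R[R]=G[R]$. So by induction,
\begin{equation}\label{eq:ind}
\eta(\F_R)\ge|R|-a.
\end{equation}

Call a pair $(R,T)$ \emph{valid} if $T\subseteq R\subsetneq L$ and $|R\setminus T|>a$. If $(R,T)$ is valid and $t\in T$, then $(R,T-t)$ and $(R-t,T-t)$ are valid. By induction on $|T|$, we choose for every valid pair a $(|T|+1)$-chain $\psi(R,T)$ of $\F_R$ such that $\partial\psi(R,\emptyset)=\mathbf 1$ and
\begin{equation}\label{eq:psi}
\partial\psi(R,T)=\sum_{t\in T}\bigl(\psi(R,T-t)+\psi(R-t,T-t)\bigr)\qquad\text{for }T\ne\emptyset.
\end{equation}
In each case the prescribed boundary is a $|T|$-chain of $\F_R$, and $|T|<|R|-a$. So by~\eqref{eq:ind} it is enough to check that this chain is closed. For $T=\emptyset$ this is trivial, and for $|T|=1$ its boundary is $\mathbf 1+\mathbf 1=0$. For $|T|\ge2$ its boundary is the sum, over all ordered pairs $(t,t')$ of distinct elements of $T$, of
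\[
\psi(R,T')+\psi(R-t,T')+\psi(R-t',T')+\psi(R-t-t',T'),
\]
where $T'=T-t-t'$. This expression is symmetric in $t$ and $t'$, so the sum is zero.

\medskip\noindent
\textbf{Step 3: filling in $z$.}
Suppose that $S\in\F$, that $R\subsetneq L$ satisfies $R\subseteq\rho(S)$, and that $S'\in\F_R$. Then $S\cup S'\in\F$. Indeed, the tails are distinct. Also, the head of an edge of $S'$ lies in $R$ or outside $L$, so it is not the tail of an edge of $S$. Hence a cycle in $S\cup S'$ would lie entirely in $S'$ or entirely in $S$, which is impossible.

For a chain $\phi$ of $\F_R$, we may therefore write $S\cdot\phi$ for the chain of $\F$ obtained by adding $S$ to each face of $\phi$. We have
\[
\partial(S\cdot\phi)=S\cdot\partial\phi+\sum_{e\in S}(S-e)\cdot\phi .
\]
Define a linear map $h$ on chains of degree at most $j$ by setting, for each face $F$,
\[
h(F)=\sum_{\emptyset\ne S\subseteq F}S\cdot\psi\bigl(\rho(S),\pi(F\setminus S)\bigr).
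\]
The pairs occurring here are valid, since $\rho(S)\setminus\pi(F\setminus S)=\rho(F)$ has size at least $|L|-j>a$.

Now let $|F|=j$. For $S\subseteq F$ write $R_S=\rho(S)$ and $T_S=\pi(F\setminus S)$. If $e\in F\setminus S$ has tail $t$, then $R_{S\cup\{e\}}=R_S-t$ and $T_{S\cup\{e\}}=T_S-t$. Therefore
\begin{align*}
\partial h(F)&=\sum_{\emptyset\ne S\subseteq F}S\cdot\partial\psi(R_S,T_S)
+\sum_{S\subsetneq F}\ \sum_{t\in T_S}S\cdot\psi(R_S-t,T_S-t),\\
h(\partial F)&=\sum_{\emptyset\ne S\subsetneq F}\ \sum_{t\in T_S}S\cdot\psi(R_S,T_S-t).
\end{align*}
Add these two equations. By~\eqref{eq:psi}, the terms with $\emptyset\ne S\subsetneq F$ cancel. The term with $S=F$ is $F\cdot\mathbf 1=F$. The terms with $S=\emptyset$ depend only on $\pi F$. More precisely,
\[
\partial h(F)+h(\partial F)=F+\theta(\pi F),\qquad\text{where }\ \theta(T)=\sum_{t\in T}\psi(L-t,T-t).
\]
Extend $\theta$ linearly and sum this identity over the faces of $z$. Since $\partial z=0$ and $\pi z=0$, we obtain $\partial h(z)=z$, as required.
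\end{proof}

\section{Balanced edge sets with few components}\label{sec:factor}

Our aim in this section is to find a balanced set of edges that connects every vertex to a given set $W$. Each vertex outside $W$ will choose one outgoing edge, and the chosen edges must contain no cycle. If all edges were available, a vertex could be left without a choice because all of its outneighbours already lead back to it. We prevent this by arranging the vertices in layers.

\begin{definition}
A \emph{layering} of a digraph $D=(V,E)$ is a partition of $V$ into sets $W,L_1,\dots,L_h$ such that every vertex of $L_i$ has an outneighbour in $W\cup L_1\cup\dots\cup L_{i-1}$. The sets $L_i$ may be empty. An edge is \emph{admissible} if, for some $i$, its tail is in $L_i$ and its head is in $W\cup L_1\cup\dots\cup L_i$.
\end{definition}

Note that every cycle of admissible edges lies within a single layer $L_i$, and that every edge inside a layer is admissible. The restriction to admissible edges applies only to the chosen edges. The rest of the balanced set may use any edge of $D$.

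\begin{theorem}\label{th:factor}
Let $W,L_1,\dots,L_h$ be a layering of a digraph $D=(V,E)$. Suppose that
\begin{equation}\label{eq:cut}
d^-_D(X)\ge\sum_{i=1}^h\alpha(D[X\cap L_i])\qquad\text{whenever }\emptyset\ne X\subsetneq V.
\end{equation}
Then there is a balanced set $C\subseteq E$ that contains a path from every vertex to $W$.
\end{theorem}

\begin{proof}
Let $L=L_1\cup\dots\cup L_h$, and let $\Omega$ be the disjoint union of $E$ and $L$. We encode $C$ as a permutation of $\Omega$ that fixes the unused edges and sends every other element to its successor on a closed trail. The possible values of the permutation are given by the following ordered pairs:
\begin{enumerate}
\item $(e,e)$, where $e\in E$;
\item $(e,e')$, where the head of $e\in E$ is the tail of $e'\in E$;
\item $(e,u)$, where $u\in L$ is the head of $e\in E$;
\item $(u,e)$, where $u\in L$ is the tail of an admissible edge $e$.
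\end{enumerate}
Let $\K$ be the complex whose faces are the sets of such pairs in which the first coordinates are distinct and the edges occurring in pairs of type (iv) contain no cycle. Colour each pair by its second coordinate.

\medskip\noindent
\textbf{Claim.} For every $I\subseteq\Omega$ we have $\eta(\K[I])\ge|I|$.

\begin{proof}[Proof of Claim]
We may assume that $I\ne\emptyset$. Let $X$ be the set of vertices that belong to $I$ or are the tail of an edge in $I$; thus $X\ne\emptyset$. Let $M$ be the set of edges that are not in $I$ and have their head in $X$. Finally, let $G$ be the digraph on $V$ formed by the admissible edges in $I$.

For $e\in E$, let $\K_e$ be the complex whose faces are the empty set and the single pairs that have first coordinate $e$ and colour in $I$. Identify each pair $(u,e)$ of type (iv) with the edge $e$. Every edge of $G$ has its tail in $X\cap L$, and every cycle of $G$ lies within one layer. Hence $\K[I]$ is the join of the complexes $\K_e$ for $e\in E$ and the complexes $\F(G,X\cap L_i)$ for $i=1,\dots,h$.

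If $e\in I$, then $\K_e$ has a point of type (i). If $e\in M$, then by the definition of $X$ it has a point of type (ii) or (iii). Put $a_i=a(G,X\cap L_i)$. By Proposition~\ref{pr:eta} and Theorem~\ref{th:forest},
\[
\eta(\K[I])\ge|I\cap E|+|M|+|X\cap L|-\sum_{i=1}^h a_i.
\]
Since $I\cap L\subseteq X\cap L$, it remains to show that $\sum_i a_i\le|M|$.

Suppose that $X\ne V$. Let $m_i$ be the number of edges of $M$ with both ends in $X\cap L_i$. The digraph $G[X\cap L_i]$ is obtained from $D[X\cap L_i]$ by deleting exactly these edges. Deleting an edge increases the independence number by at most one, so
\[
a_i\le\alpha(D[X\cap L_i])+m_i.
\]
An edge entering $X$ has its tail outside $X$, so it is not in $I$ and therefore belongs to $M$. Such an edge is not counted by any $m_i$. By~\eqref{eq:cut},
\[
\sum_i a_i\le d_D^-(X)+\sum_i m_i\le|M|.
\]

Now suppose that $X=V$, so that $M=E\setminus I$. Each $u\in L_i$ is the tail of an admissible edge $e_u$ that leaves $L_i$. If $u$ is trapped in $L_i$ in the digraph $G$, then $e_u\notin I$. The edges $e_u$ are distinct, so at most $|M|$ vertices are trapped in their layers. Again $\sum_i a_i\le|M|$.
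\end{proof}

By Lemma~\ref{le:hall}, some face of $\K$ contains exactly one pair with each second coordinate. As the first coordinates are distinct, this face is the graph of a permutation $\sigma$ of $\Omega$. Let $C$ be the set of edges $e$ with $\sigma(e)\ne e$.

To see that $C$ is balanced, fix a vertex $v$ and let $e\in C$ have head $v$. Either $\sigma(e)$ is an edge with tail $v$, or $\sigma(e)=v$ and $\sigma(v)$ is an edge with tail $v$. In both cases the edge that we obtain is the image under $\sigma$ of an element other than itself, so it lies in $C$. Different edges $e$ give different edges, because $\sigma$ is injective. Thus $v$ is the tail of at least as many edges of $C$ as it is the head of. Summing over $v$ shows that equality holds at every vertex.

For each $u\in L$, the edge $\sigma(u)$ lies in $C$ and has tail $u$. By the definition of $\K$ these edges contain no cycle. So if we start at any vertex and follow them, we eventually reach $W$.
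\end{proof}

\section{Spanning closed trails}\label{sec:trail}

We now combine Theorem~\ref{th:factor} with Lemma~\ref{le:kernel}, which provides a layering with only two layers. Both of our main theorems follow from the next result.

\begin{theorem}\label{th:extend}
Let $T_1,\dots,T_\ell$ be edge-disjoint trails in a digraph $D$ that together visit every vertex of some quasi-kernel. Suppose that deleting their edges leaves a $2\alpha(D)$-edge-connected digraph. Then there are edge-disjoint trails $T_1',\dots,T_\ell'$ that together visit every vertex of $D$, where $T_i'$ has the same first and last vertex as $T_i$.
\end{theorem}

\begin{proof}
Let $W$ be the set of vertices visited by $T_1,\dots,T_\ell$, and let $D'$ be obtained from $D$ by deleting the edges of these trails. Every edge with an end outside $W$ is still present in $D'$. Since $W$ contains a quasi-kernel, every vertex has a path of length at most two to $W$ in $D'$.

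For $i=1,2$, let $L_i$ be the set of vertices whose shortest path to $W$ in $D'$ has length $i$. Then $W,L_1,L_2$ is a layering of $D'$, and $D'[L_i]=D[L_i]$. For every non-empty proper subset $X$ of the vertices,
\[
d^-_{D'}(X)\ge2\alpha(D)\ge\alpha(D'[X\cap L_1])+\alpha(D'[X\cap L_2]).
\]
By Theorem~\ref{th:factor} there is a balanced set $C\subseteq E(D')$ that contains a path from every vertex to $W$. The components of $C$ form closed trails that each meet $W$ and together visit every vertex outside $W$. Insert each of them into one of the trails $T_i$ at a common vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{le:kernel}, $D$ has a quasi-kernel $\{q_1,\dots,q_s\}$, and $s\le\alpha(D)$ because it is independent. Apply Theorem~\ref{th:mader} successively to the pairs
\[
(q_1,q_2),\ \dots,\ (q_{s-1},q_s),\ (q_s,q_1),
\]
each time deleting the edges of the path found. These $s$ paths form a closed trail through $q_1,\dots,q_s$. Deleting its edges leaves a digraph of edge-connectivity at least $3\alpha(D)-s\ge2\alpha(D)$. Now apply Theorem~\ref{th:extend} with $\ell=1$.
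\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:link}]
Take $q_1,\dots,q_s$ as in the previous proof. Using Theorem~\ref{th:mader} $s+1$ times, we find a trail from $x_1$ to $y_1$ through $q_1,\dots,q_s$. Using it $\ell-1$ more times, we find paths from $x_i$ to $y_i$ for $i=2,\dots,\ell$. These trails are edge-disjoint, and deleting their edges reduces the edge-connectivity by at most $s+\ell\le\alpha(D)+\ell$. So Theorem~\ref{th:extend} applies.
\end{proof}

It remains to deduce the two corollaries.

\begin{proof}[Proof of Corollary~\ref{co:avoid}]
Let $D$ be semicomplete and $(m+12)$-edge-connected, and let $B$ be a set of $m$ edges. Let $S$ be a largest independent set of $D-B$, and put $a=|S|$. Any two vertices of $S$ are joined by an edge of $B$.

Fix a non-empty proper subset $X$ of the vertices. The number of pairs of vertices of $S$ that lie both inside or both outside $X$ is at least
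\[
\frac{a(a-2)}{4}=3a-12+\frac{(a-7)^2-1}{4}.
\]
As this number is an integer, it is at least $3a-12$. So at least $3a-12$ edges of $B$ do not enter $X$, and
\[
d^-_{D-B}(X)\ge(m+12)-\bigl(m-(3a-12)\bigr)=3a.
\]
Thus $\lambda(D-B)\ge3\alpha(D-B)$, and $D-B$ is supereulerian by Theorem~\ref{th:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:walk}]
Replace every edge by $\lceil3\alpha(D)/\lambda(D)\rceil$ parallel copies. This does not change the independence number, and it raises the edge-connectivity to at least $3\alpha(D)$. A spanning closed trail in the new digraph gives the required walk in $D$.
\end{proof}

\section{Concluding remarks and an open problem}\label{sec:conc}

Our result falls short of Conjecture~\ref{conj} by a factor of three. We pay $\alpha(D)$ once for the closed trail through a quasi-kernel, and once for each of the two layers. A proof of the full conjecture along these lines would have to let the same edges of a small cut serve all three purposes.

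Theorem~\ref{th:forest} needs no density or expansion, but our use of it depends on being allowed to revisit vertices. In Theorem~\ref{th:factor} a vertex may leave once by an admissible edge and again by an arbitrary edge, whereas in a Hamilton cycle a single edge must do both jobs. In particular, we do not settle the question of Lo and Patel~\cite{LP} on Hamilton cycles in sparse robust expanders.

Finally, our proof is not algorithmic, as the chains in Lemma~\ref{le:hall} may be exponentially large. Can a spanning closed trail be found in polynomial time whenever $\lambda(D)\ge3\alpha(D)$?

\end{document}
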